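# Quantum information does not fix the history of outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract**. Felline (2018) argues that Bub's ontic information-theoretic interpretation of Quantum Theory (QT) fails to account for determinate outcomes, and that epistemic interpretations succeed only by relaxing standards such as intersubjectivity. In this paper I replace both objections with theorems. Suppose that outcomes are determinate, that they obey the Born rule of unitary QT at each single time, and that untouched records are reliable. First, I prove that for any pure state and any sequence of unitary channels, *every* joint distribution of successive outcomes with Born marginals is forced, to any accuracy, by some exact realization of those channels. Even the identity channel can be made to invert an outcome while the state stays arbitrarily close to undisturbed. Secondly, I characterize the two-time distributions that can be forced for mixed states. Finally, I show that the outcomes of a single run separate a given pure state from all the others, so that it cannot be partial knowledge of those outcomes. No locality assumption is used.

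**Introduction**

Information theory owes its generality to an abstraction. It identifies a process with a channel, that is, with what the process does to its inputs, and it disregards the mechanism by which this is done. Informational reconstructions of QT adopt the same identification (e.g. Chiribella *et al.* 2011). The claim that QT is *only* about information implies that nothing belonging to the theory's domain is lost in this way.

Felline (2018) tests this claim against the determinateness of outcomes. An explanation of Alice's result in an EPR experiment cites Bob's result, and so presupposes an account of results. She argues that Bub's (2016) appeal to intrinsic randomness supplies no such account (see also Laudisa 2022). Epistemic interpretations may take determinateness as primitive, but she challenges them to show that they respect ordinary scientific standards, intersubjectivity among them.

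Her argument leaves two replies open. The ontic theorist may also take determinateness as primitive, and maintain that information explains how the outcomes are correlated. The epistemic theorist may accept intersubjectivity, and maintain that the quantum state is partial knowledge of facts shared by everyone. I will show that, if unitary QT applies to observers, both replies fail.

Section 1 states the assumptions, and section 2 compares them with those of earlier theorems. Section 3 shows that quantum information and outcomes can be moved independently of each other. Section 4 proves the main theorem and determines its limits. Section 5 applies it to ontic interpretations and section 6 to epistemic ones. Section 7 sets out the options that remain.

## 1. What determinateness and intersubjectivity require

I will use a version of Wigner's friend experiment. A particle is shared among a finite set $B$ of boxes, so that its Hilbert space is $\mathbb C^B$. I write $\Pi_A$ for the projector on a set $A$ of boxes. Beside each box sits a friend. Her *look* is a unitary interaction that flips her blank memory to 'click' if the particle is in her box. At the start every friend looks.

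Wigner then performs a finite sequence of *steps*. In step $k$ he takes a set $Z_k$ of at most two boxes and reverses the looks at those boxes. He applies a unitary $W_k$ that acts only on them, such as a beam splitter, and lets their friends look again. Nothing is done to any other box or friend.

A sequence of $T$ steps is a *protocol*, and $W_T\cdots W_1$ is its *total unitary*. A protocol is *idle* if its total unitary is the identity. It may use *spare* boxes, which are initially empty. If the initial state is $\rho$, unitary QT says that after $k$ steps exactly one memory shows a click, and that it is the memory at $x$ with probability

$$p_k(x)=\langle x|W_k\cdots W_1\,\rho\,W_1^\dagger\cdots W_k^\dagger|x\rangle .$$

Here are the assumptions.

> *Determinateness.* Each look has a single outcome, and the outcomes and records of a run have a joint probability distribution.
>
> *Born rule.* At each stage, the records then present have the distribution just described.
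>
> *Reliability.* So long as nothing is done to a friend or her box, her record shows, to whoever might consult it, the outcome she obtained.

Reliability is a minimal form of intersubjectivity, akin to the cross-perspective links of Adlam and Rovelli (2023). The Born rule is applied only to records that coexist in one laboratory, where anyone could stop the experiment and read them.

Let $X_k$ be the box whose record shows a click at stage $k$. The assumptions give:

**(A1)** $X_k$ has distribution $p_k$.

**(A2)** Almost surely, either $X_k=X_{k-1}$, or both belong to $Z_k$.

I call any joint distribution of $(X_0,\dots,X_T)$ that satisfies (A1) and (A2) an *account* for $\rho$. An account need not be Markovian, local, or linear in $\rho$. It may depend on the whole protocol, future steps included.

Accounts always exist. Leave $X$ unchanged when it lies outside $Z_k$, and otherwise draw it afresh from $p_k$ conditioned on $Z_k$. This works because $p_{k-1}$ and $p_k$ agree outside $Z_k$ and give $Z_k$ the same weight. (It is essentially the rule that Aaronson (2004) attributes to Dieks.) The three assumptions are therefore consistent.

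Three elementary facts will be used repeatedly. The restriction of an account to consecutive steps is an account of those steps. A mixture of accounts for different states is an account for the mixture of the states. Finally, any unitary on a set $A$ of boxes is a product of steps within $A$ (Reck *et al.* 1994), and during those steps $X$ neither enters nor leaves $A$. Distances between distributions are measured in total variation.

## 2. What the existing no-go theorems leave open

Hagar and Hemmo (2006) already used Wigner's friend against informational interpretations. The best-known later theorems derive a contradiction from absolute outcomes together with a locality assumption (see Walleghem 2026 for a survey). Bong *et al.* (2020) assume locality and free choice. Ormrod, Vilasini and Barrett (2023) assume Bell non-locality, preservation of information and local dynamics. An interpreter who gives up locality escapes these results. Allard Guérin *et al.* (2021) dispense with locality, but require two-time probabilities to be linear in the state, which an interpreter may also deny.

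The closest precedent is Aaronson's (2004) study of hidden-variable dynamics, whose 'indifference' axiom corresponds to (A2). He proves that indifference makes two-time probabilities depend on the order of two commuting gates. One event has probability at most $\frac12\sin^2\frac\pi8\approx0.07$ in one order, and at least $\frac14-\frac12\sin^2\frac\pi8\approx0.18$ in the other. Myrvold (2002) gives a related argument for modal interpretations. Aaronson also notes that a Markovian rule forgets the past when the state passes through a basis vector.

It is thus known that outcomes depend *somewhat* on how a channel is realized. This is compatible with the channel fixing their correlations approximately, or fixing them in simple cases such as the identity. I will show that, for pure states, it places no constraint on them beyond the single-time probabilities.

On the epistemic side, the main theorems on the reality of the quantum state assume an independence condition on preparations (Pusey *et al.* 2012, Myrvold 2018), parameter independence (Colbeck and Renner 2012), or 'ontic indifference' (Hardy 2013). The last says that a transformation that fixes a pure state can be implemented without affecting the underlying physical state. I assume none of these. Lemma 1 below proves the counterpart of Hardy's assumption for outcomes.

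## 3. Information and outcomes can be moved separately

The first lemma changes the channel while leaving the outcome in place. Its mechanism is familiar from interaction-free measurement (Kwiat *et al.* 1995): $n$ amplitudes of order $1/n$ have a finite effect, while the corresponding probabilities add up to order $1/n$. Aharonov *et al.* (1999) discuss a related effect for Bohmian trajectories.

**Lemma 1.** *Let $V$ be a unitary on $\mathbb C^B$ that is the identity on a subspace $K$, and let $\varepsilon>0$. There is a protocol with one spare box $r$ and total unitary $V\oplus1$ such that, in every account for every state supported in $K$, the sequence $X_0,\dots,X_T$ is constant with probability at least $1-\varepsilon$.*

*Proof.* Let $D=|B|$. By the spectral theorem, $V$ is a product of at most $D$ factors $1+(e^{i\theta}-1)|v\rangle\langle v|$, where $v$ is a unit vector orthogonal to $K$. Each factor is the identity on $K$, so it suffices to realize one factor with arbitrarily small error. Put

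$$H_x=\bar v_x|r\rangle\langle x|-v_x|x\rangle\langle r|,\qquad H=\sum_{x\in B}H_x=|r\rangle\langle v|-|v\rangle\langle r| .$$

These operators are anti-Hermitian, and $\sum_x\|H_x\|=\sum_x|v_x|\le\sqrt D$. Moreover $H$ annihilates $K$, and $e^{\pi H/2}v=|r\rangle$.

Let $\delta=\pi/(2n)$ and $R=\prod_xe^{\delta H_x}$. Each factor of $R$ is a step on $\{x,r\}$. The first-order Trotter bound for anti-Hermitian operators (see Childs *et al.* 2021) gives

$$\|R-e^{\delta H}\|\le\frac{\delta^2}{2}\sum_{x<y}\|[H_x,H_y]\|\le\frac{\delta^2D}{2}.$$

Hence $\|R^j-e^{j\delta H}\|\le n\delta^2D/2\le\delta D$ for $j\le n$. Any initial part of the product $R$ is also within $\delta D$ of the identity. Now apply $R$ a total of $n$ times. A unit vector $\Psi\in K$ stays within $2\delta D$ of itself throughout, so its amplitude on $r$ never exceeds $2\delta D$ in modulus.

The vector $u=R^nv$ is within $\delta D$ of $|r\rangle$, so $1-|u_r|^2\le\delta^2D^2$. For each $x$ in turn, apply a step on $\{x,r\}$ that moves the $x$-component of the current image $u'$ of $v$ into $r$. The modulus $|u'_r|$ never decreases, and at the end $u'=|r\rangle$. The current image $\Psi'$ of $\Psi$ is orthogonal to $u'$, so Bessel's inequality gives

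$$|\Psi'_r|^2\le1-|u'_r|^2\le\delta^2D^2 .$$

Let $G$ be the product of the $(n+1)D$ steps so far. Apply the phase $e^{i\theta}$ to box $r$, and then invert the steps of $G$ in reverse order. Since $Gv=|r\rangle$, the total unitary is exactly $1+(e^{i\theta}-1)|v\rangle\langle v|$. Since $G\Psi$ is orthogonal to $|r\rangle$, the phase leaves it unchanged, and the second half retraces the states of the first.

So $p_k(r)\le4\delta^2D^2$ at every stage, and by linearity the same holds for mixed states on $K$. By (A1), the probability that $X$ ever equals $r$ is at most

$$\bigl(2(n+1)D+1\bigr)\frac{\pi^2D^2}{n^2}=O(1/n).$$

Every step lies within a set $\{x,r\}$. By (A2), if $X$ never equals $r$, it never moves. ∎

The second lemma moves the outcome in a prescribed way.

**Lemma 2.** *Let $J,J':K\to\mathbb C^B$ be isometries, and let $f,g$ be labellings of the boxes such that*

$$J^\dagger\Pi_{f=h}J=J'^\dagger\Pi_{g=h}J'\quad\text{for every label }h.$$

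*There is a protocol, with spare boxes, whose total unitary $V$ satisfies $VJ=J'$, and such that $g(X_T)=f(X_0)$ almost surely in every account for every state supported in $JK$.*

*Proof.* Call the common operator $M_h$. For each $h$ add a set $D_h$ of $\dim K$ spare boxes, with an isometry $\iota_h$ from $K$ onto their span. The maps $\Pi_{f=h}J$ and $\iota_h\sqrt{M_h}$ have the same Gram operator $M_h$. So a unitary $S_h$ on the boxes $f^{-1}(h)\cup D_h$ carries the first map to the second. Likewise, a unitary $S'_h$ on $g^{-1}(h)\cup D_h$ carries $\Pi_{g=h}J'$ to $\iota_h\sqrt{M_h}$.

Apply all the $S_h$ and then all the $(S'_h)^{-1}$, each by steps within its own set of boxes. This takes $J$ to $\sum_h\iota_h\sqrt{M_h}$, and then to $J'$.

Suppose $f(X_0)=h$. During the first half, $X$ remains in $f^{-1}(h)\cup D_h$. At the midpoint the original boxes are empty, so $X\in D_h$. During the second half, $X$ remains in $g^{-1}(h)\cup D_h$. At the end the spare boxes are empty, so $g(X_T)=h$. ∎

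**Lemma 3.** *Suppose that $f$ and $g$ have the same Born distribution in a pure state $\Psi$, and let $\varepsilon>0$. There is an idle protocol such that $g(X_T)=f(X_0)$ with probability at least $1-\varepsilon$ in every account for $\Psi$.*

*Proof.* Apply Lemma 2 with $J=J'$ the inclusion of $\mathbb C\Psi$. Its total unitary $V$ fixes $\Psi$. Follow it by the protocol of Lemma 1 for $V^{-1}$. ∎

A three-box example shows the idea. Let $\Psi=(|0\rangle+|1\rangle)/\sqrt2$, with box $r$ empty. Swap the contents of $\{0,r\}$, then of $\{0,1\}$, then of $\{1,r\}$. Each swap involves an empty box, so the click is forced to move from $0$ to $1$ or from $1$ to $0$. The total unitary exchanges $|0\rangle$ and $|1\rangle$, and therefore fixes $\Psi$. Now perform the same exchange again, by the method of Lemma 1. The two exchanges cancel as channels, but only the first has moved the click.

## 4. Information fixes the single-time probabilities, and nothing more

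Let a system $\mathbb C^d$ start in a pure state $\psi_0$ and undergo unitaries $U_1,\dots,U_m$. Write $\psi_t=U_t\cdots U_1\psi_0$ and $\pi_t(i)=|\langle i|\psi_t\rangle|^2$. Using a fixed basis is no restriction, since changes of basis can be absorbed into the $U_t$.

Add an ancilla in a state $\chi$, and arrange the boxes in a grid whose rows belong to the system and whose columns belong to the ancilla. The system's outcome is the row of the click. The *plain* realization of $U_t$ applies it within each column.

**Theorem 1.** *Let $\gamma$ be any distribution on $\{1,\dots,d\}^{m+1}$ with marginals $\pi_0,\dots,\pi_m$, and let $\varepsilon>0$. There are a finite-dimensional ancilla state $\chi$, and a protocol with $m+1$ designated stages (checkpoints), such that:*

*(a) The protocol consists of the plain realizations of the $U_t$, with idle protocols inserted. The total unitary is exactly the identity up to checkpoint $0$. Between checkpoints $t-1$ and $t$ it is exactly $U_t\otimes1$ on the grid and the identity on the spare boxes.*

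*(b) In every account for $\psi_0\otimes\chi$, the distribution of the checkpoint outcomes $(C_0,\dots,C_m)$ is within $\varepsilon$ of $\gamma$.*

*(c) If an inserted idle protocol starts from $\varphi\otimes\chi$, for any unit vector $\varphi$, the state stays within $\varepsilon$ of $\varphi\otimes\chi$ in norm at every stage.*

*Proof.* Use as labels the histories $h=(h_0,\dots,h_m)$ with $\gamma(h)>0$. Partition $[0,1)$ into intervals $L_h$ of length $\gamma(h)$. For each $t$, and each $i$ with $\pi_t(i)>0$, partition $[0,1)$ again into intervals $L^t_h$ of length $\gamma(h)/\pi_t(i)$, indexed by the labels with $h_t=i$. These lengths sum to one because $\gamma$ has marginal $\pi_t$.

Let the columns be the cells $q$ of the common refinement of these finitely many partitions. Put $\chi_0=\sum_q\sqrt{|q|}\,|q\rangle$, where $|q|$ is the length of $q$. Define

$$f(i,q)=h\ \text{ if } q\subseteq L_h,\qquad g_t(i,q)=h\ \text{ if } h_t=i\text{ and }q\subseteq L^t_h .$$

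On rows with $\pi_t(i)=0$, define $g_t$ arbitrarily. In the state $\psi_t\otimes\chi_0$, both $f$ and $g_t$ have distribution $\gamma$. Note that $f$ depends only on the column, whereas $g_t=h$ almost surely implies that the row is $h_t$.

For $t=0,\dots,m$, do the following:

1. Run the idle protocol of Lemma 3 from $f$ to $g_t$, with error $\varepsilon/(2m+2)$.
2. Mark checkpoint $t$.
3. Run the idle protocol from $g_t$ to $f$, with the same error.
4. If $t<m$, run the plain realization of $U_{t+1}$.

This gives (a). By (A2), the plain realizations preserve the column of $X$, and hence $f(X)$. So, outside an event of probability at most $\varepsilon$, the value of $g_t(X)$ at checkpoint $t$ equals $f(X_0)$ for every $t$. In that case $(C_0,\dots,C_m)=f(X_0)$. Since $f(X_0)$ has distribution $\gamma$, (b) follows.

To obtain (c) as well, take $N$ copies of the arrangement, spare boxes included, and put $\chi=\chi_0\otimes N^{-1/2}\sum_{\ell=1}^N|\ell\rangle$. Run each idle protocol, and each plain realization, on one copy after another. Clearly (a) still holds.

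No step joins two copies, so the copy containing $X$ never changes, and each copy has probability $1/N$. Conditional on any one copy, (A1) and (A2) hold for the original protocol. So (b) still holds.

Finally, at any stage of an inserted protocol, the product of its steps so far is the identity outside a single copy. The component of $\varphi\otimes\chi$ in that copy has norm $N^{-1/2}$, so the state has moved by at most $2N^{-1/2}$. Take $N\ge4/\varepsilon^2$. ∎

The bound in (c) includes the friends' memories, since a step acts trivially on every branch in which the particle is outside $Z_k$. The same proof covers a system entangled with something else.

Theorem 1 is exhaustive, because (A1) excludes any $\gamma$ with other marginals. The error in (b) cannot in general be removed.

**Proposition.** *Let an idle protocol have $T$ steps, and let a set $A$ of boxes have probability $1/2$ in a pure state $\Psi$. In some account, $X_0$ and $X_T$ are both in $A$ or both outside $A$ with probability at least $1/(4T+2)$.*

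*Proof.* Form a network with vertices $(k,x)$ of capacity $p_k(x)$, and with an arc for each transition permitted by (A2). Let $\mu$ be the maximum flow from $\{0\}\times A$ to $\{T\}\times A$. Such a flow is a measure on permitted histories. The unused capacities at stages $k-1$ and $k$ agree outside $Z_k$ and have equal sums on $Z_k$. So the resampling rule of section 1 completes the flow to an account. In it, $\Pr(X_0,X_T\in A)\ge\mu$. Since $A$ has probability $1/2$ at both ends, also $\Pr(X_0,X_T\notin A)\ge\mu$.

By the max-flow min-cut theorem, some set of vertices of total capacity $\mu$ meets every path from $\{0\}\times A$ to $\{T\}\times A$. Let $\Gamma_k$ be its boxes at stage $k$. Define $R_0=A$ and $S_k=R_k\setminus\Gamma_k$, where for $k\ge1$ we put $R_k=S_{k-1}\cup Z_k$ if $S_{k-1}$ meets $Z_k$, and $R_k=S_{k-1}$ otherwise. Then $S_k$ consists of the boxes reachable without meeting the cut, so $S_T\cap A=\varnothing$. Put

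$$\alpha_k=p_{k-1}(R_k\setminus S_{k-1})\quad(k\ge1),\qquad\beta_k=p_k(R_k\setminus S_k)\quad(k\ge0).$$

We have $\sum\beta_k\le\mu$. Since $\Pi_{R_k}$ commutes with $W_k$, we have $p_T(S_T)=\frac12+\sum\alpha_k-\sum\beta_k$. This is at most $\frac12$, so $\sum\alpha_k\le\mu$.

Write $\Psi_k$ for the state at stage $k$. The same commutation gives

$$\|\Pi_{S_k}\Psi_k-W_k\Pi_{S_{k-1}}\Psi_{k-1}\|\le\sqrt{\alpha_k}+\sqrt{\beta_k},$$

and $\|\Pi_{S_0}\Psi-\Pi_A\Psi\|=\sqrt{\beta_0}$. Telescoping, and using $W_T\cdots W_1=1$ and the Cauchy–Schwarz inequality,

$$\tfrac1{\sqrt2}\le\|\Pi_{S_T}\Psi-\Pi_A\Psi\|\le\sum\sqrt{\alpha_k}+\sum\sqrt{\beta_k}\le\sqrt{2\mu(2T+1)} .$$

Hence $2\mu\ge1/(4T+2)$. ∎

The three-box protocol inverts the outcome with error $O(1/T)$, so its rate is optimal.

What if the state is mixed? For two times there is a complete answer. Let $o$ assign an outcome to each box, and put $E_a=\Pi_{o=a}$. Given $\rho$ and $U$, call a distribution $\gamma(a,b)$ *enforceable* if, for every $\varepsilon>0$, some protocol with total unitary $U\oplus1$ brings the distribution of $(o(X_0),o(X_T))$ within $\varepsilon$ of $\gamma$ in every account for $\rho$.

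**Theorem 2.** *Let $P$ project on the support $K$ of $\rho$. Then $\gamma$ is enforceable if and only if $\gamma(a,b)=\operatorname{Tr}\rho\,G_{ab}$ for some positive operators $G_{ab}$ on $K$ with*

$$\sum_bG_{ab}=PE_aP,\qquad\sum_aG_{ab}=PU^\dagger E_bUP .$$

*Proof.* Suppose the $G_{ab}$ exist. For each pair $(a,b)$ add $\dim K$ spare boxes, with an isometry $\iota_{ab}$ from $K$ onto their span. Let $J_0$ be the inclusion of $K$, let $J_1=\sum_{ab}\iota_{ab}\sqrt{G_{ab}}$, and let $J_2=UJ_0$. Extend $o$ to two labellings $f_1$ and $f_2$, which take the values $a$ and $b$ respectively on the $(a,b)$ boxes.

By the two marginal conditions, Lemma 2 leads from $J_0$ to $J_1$ preserving $f_1$, and from $J_1$ to $J_2$ preserving $f_2$. The initial and final outcomes are then $(a,b)$ exactly when the click is in an $(a,b)$ box between the two protocols. This has probability $\operatorname{Tr}\rho\,G_{ab}$. The total unitary $V$ agrees with $U$ on $K$, so $(U\oplus1)V^{-1}$ is the identity on $UK$. Append its realization from Lemma 1.

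Conversely, suppose that $\gamma$ is enforceable, and take a protocol with error $1/n$. Let $c$ be half the least non-zero eigenvalue of $\rho$. For every state $\sigma$ on $K$ there is a state $\tau$ with $\rho=c\sigma+(1-c)\tau$. Any two accounts for $\sigma$, mixed with one and the same account for $\tau$, give accounts for $\rho$. Their two-time distributions therefore differ by at most $2/(nc)$.

Choose an account for each $\sigma$, and call its two-time distribution $\gamma_n(\sigma)$. Since mixtures of accounts are accounts, the map $\gamma_n$ is affine up to an error $2/(nc)$. By Tychonoff's theorem, the sequence $(\gamma_n)$ has a cluster point $\gamma_\infty$ in the topology of pointwise convergence. This map is affine and non-negative, so $\gamma_\infty(\sigma)(a,b)=\operatorname{Tr}\sigma G_{ab}$ with $G_{ab}\ge0$. It has the Born marginals for every $\sigma$, which gives the two conditions. Finally, $\gamma_\infty(\rho)=\gamma$. ∎

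Allard Guérin *et al.* (2021) obtain joint measurability by assuming linearity. Here it is derived without that assumption, it concerns only the support of $\rho$, and it is also sufficient.

Theorem 2 also shows why ordinary outcomes are safe from these protocols. If an outcome has been copied into an environment that Wigner does not control, then $\rho$ commutes with the $E_a$. The $PE_aP$ are then orthogonal projectors, and for $U=1$ we must have $G_{ab}=0$ whenever $a\ne b$.

## 5. Ontic information does not explain how determinate outcomes are correlated

We can now return to the first reply to Felline. It concedes that outcomes are primitive, and claims that information accounts for their correlations. At a minimum, it is committed to the following thesis.

> *Informational completeness.* The joint probabilities of outcomes at given times are fixed by the initial state, the measurements made at those times, and the channels that connect those times.

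**Corollary 1.** *Informational completeness is inconsistent with Determinateness, the Born rule and Reliability. For every $\varepsilon>0$ there are two experiments with the same state, the same two measurements and the identity channel between them, such that the outcomes certainly agree in the first and disagree with probability at least $1-\varepsilon$ in the second. For every input of the system, the states in the two experiments are within $\varepsilon$ throughout.*

*Proof.* For the second experiment apply Theorem 1 to $(|0\rangle+|1\rangle)/\sqrt2$, with $U_1=1$ and $\gamma$ uniform on $\{01,10\}$. For the first, use the same boxes and initial state, and do nothing. ∎

The same happens in Felline's own example. Let the rows be the four pairs of $z$-spin values, let $\psi_0$ be the singlet, and let $\gamma$ exchange $\uparrow\downarrow$ and $\downarrow\uparrow$. Bob reads his value at the first checkpoint, and his reading is afterwards reversed. Alice reads hers at the second. The state is the singlet, Bob obtained spin-down, and the intervening channel, realized jointly on the pair, is the identity. Yet Alice almost certainly obtains spin-down too. The usual explanation of her spin-up needs a further premise about what was physically done in between, for instance that Bob's record was left alone.

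One might object that the two experiments differ in their intermediate looks. This difference can be removed. Build a duplicate $x'$ of each box $x$, and run the inverting protocol on the duplicates in both experiments. Before and after it, perform a step on each pair $\{x,x'\}$, using the swap in one experiment and the identity in the other. Now the same friends look in the same order, and both protocols are idle. The outcome is still inverted in one and preserved in the other.

One might instead propose a finer informational description, with more checkpoints. But an idle protocol can be inserted in any interval that the description treats as a single channel. Nor does it suffice to give the state at every instant to some fixed accuracy, because of (c). The exact interaction at every instant does distinguish the experiments. That, however, is a description of the mechanism, and the informational interpretation was supposed to explain without one.

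## 6. Intersubjective outcomes leave no room for an epistemic pure state

The second reply holds that the quantum state is incomplete knowledge of shared facts. Its attraction is that two non-orthogonal states might then be compatible with the same facts, like two overlapping probability distributions. Theorem 1 excludes this.

**Theorem 3.** *For every unit vector $\psi\in\mathbb C^d$, with $d\ge2$, and every $\varepsilon\in(0,1)$, there are an experiment on a single copy of the system and a set $\Lambda$ of outcome histories with the following properties. Every account for the input $\psi$ gives $\Lambda$ probability at least $1-\varepsilon$. Every account for any pure input $\varphi$ with $|\langle\psi|\varphi\rangle|^2\le1-\varepsilon$ gives $\Lambda$ probability at most $\varepsilon$.*

*Proof.* For each such $\varphi$, the unit vector $e$ proportional to $\psi-\langle\varphi|\psi\rangle\varphi$ is orthogonal to $\varphi$ but not to $\psi$. These $\varphi$ form a compact set. So there are finitely many unit vectors $e_1,\dots,e_s$, none orthogonal to $\psi$, such that each $\varphi$ satisfies

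$$|\langle e_j|\varphi\rangle|^2<\tfrac\varepsilon2\,|\langle e_j|\psi\rangle|^2\quad\text{for some }j.\tag{1}$$

Send the system into $s+d$ boxes by the isometry

$$J\varphi=\Bigl(\tfrac1{\sqrt s}\langle e_j|\varphi\rangle\Bigr)_{j=1}^s\ \oplus\ \Bigl(1-\tfrac1s\sum_j|e_j\rangle\langle e_j|\Bigr)^{1/2}\varphi .$$

Let $\pi$ be the Born distribution of $J\psi$. For $j\le s$ put $n_j=\lceil1/\pi(j)\rceil\le2/\pi(j)$.

There is a block of $n_j$ random outcomes, each distributed as $\pi$, of which at least one always equals $j$. To construct it, cover a circle of length one by $n_j$ arcs of length $\pi(j)$, and choose a uniform point. The $t$-th outcome is $j$ if the point lies in the $t$-th arc. Otherwise it is drawn from $\pi$ conditioned on being different from $j$.

Let $\gamma$ be the distribution of $s$ independent blocks of this kind, one for each $j$. Apply Theorem 1 to $J\psi$ and $\gamma$, with every $U_t=1$. Let $\Lambda$ be the event that, for every $j$, outcome $j$ occurs in block $j$. By (b), $\Lambda$ has probability at least $1-\varepsilon$ for the input $\psi$.

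For the input $\varphi$, choose $j$ as in (1). By (a), the state at each checkpoint is exactly $J\varphi\otimes\chi$. Each checkpoint therefore yields $j$ with probability less than $\varepsilon\pi(j)/2$. So $\Pr(\Lambda)\le n_j\,\varepsilon\,\pi(j)/2\le\varepsilon$. ∎

The theorem mentions no hidden variables. Two agents who accept the three assumptions and assign different pure states, however close, can be brought to be almost certain of contradictory propositions about what was observed in one run. Adlam (2026) builds a dilemma for QBism on such a disagreement for orthogonal states. Theorem 3 extends the disagreement to all distinct pure states. It does not allow anyone to distinguish them in practice, since the records of the different checkpoints never coexist.

If one does posit an underlying physical state $\lambda$, more follows. As usual, let the preparation of $\varphi$ yield a distribution $\mu_\varphi$ of $\lambda$, independent of the later choice of experiment. Let the probabilities of the outcomes, erased ones included, depend only on $\lambda$ and on the experiment, with the ancilla counted as part of the apparatus.

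**Corollary 2.** *If such a model yields accounts, then for each pure state $\psi$ there is a measurable set $\Omega_\psi$ with $\mu_\psi(\Omega_\psi)=1$ and $\mu_\varphi(\Omega_\psi)=0$ for every other pure state $\varphi$.*

*Proof.* Use Theorem 3 with $\varepsilon=2^{-n}$, and let $F_n(\lambda)$ be the probability of the corresponding event $\Lambda$ given $\lambda$. Then $\sum_n\int(1-F_n)\,d\mu_\psi<\infty$, so $F_n\to1$ almost everywhere for $\mu_\psi$. For any other $\varphi$ we have $\int F_n\,d\mu_\varphi\le2^{-n}$ for all large $n$, so $F_n\to0$ almost everywhere for $\mu_\varphi$. Take $\Omega_\psi=\{\lambda:F_n(\lambda)\to1\}$. ∎

This conclusion is stronger than the pairwise disjointness proved by Pusey *et al.* (2012), since one set separates $\psi$ from all its rivals. The premises are different: preparation independence is dropped, and the friends' outcomes are required to be determinate and reliable. In particular, the epistemic models of Lewis *et al.* (2012) cannot be extended to such friends.

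## 7. The choice that informational interpretations must make

The theorems are conditional, and each of the three assumptions can be denied.

One may deny that the Born rule of unitary QT holds when observers are part of the system, as collapse theories do. This changes the predictions, and it calls for the dynamical account of measurement that informational interpretations hoped to avoid.

One may deny Determinateness, either by relativizing outcomes or by granting them only to observations that are never reversed. Nothing proved here refutes these positions. But the first abandons a single body of facts shared by all observers. The second must explain which observations have outcomes, and Bub (2017) himself remarks that "the actuality of a measurement outcome can't depend on whether or not a super-observer turns up at some point".

Finally, one may deny Reliability, but an occasional exception will not be enough. Suppose that (A1) holds, and that the identity channel always preserves outcomes. In the three-box protocol, (A1) alone ensures that the click is never in an empty box, and that it avoids $r$ during the second exchange except with probability $O(1/T)$. Every such history that obeys (A2) ends with the outcome inverted. So (A2) must fail with probability $1-O(1/T)$: in almost every run, a record changes while nothing is being done to it.

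Felline asked whether an informational interpretation could have determinate outcomes while respecting intersubjectivity. Within universal unitary QT, the two can be had together. But the correlations between outcomes then depend on the mechanism that realizes a channel, and distinct pure states describe incompatible facts. An interpretation that keeps both can therefore no longer hold that QT is only about information, in either of the senses examined here.
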